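# Toric mirror symmetry from a single multiple cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iritani proved that the big equivariant quantum connection of a semi-projective toric manifold is the Gauss–Manin system of a universal Landau–Ginzburg potential. We give a short proof that assumes no mirror theorem. We compare the two connections order by order. The Stanley–Reisner relations force the first discrepancy to be a change of the mirror map, except possibly in multiples of the class of an invariant curve. That case is settled by the localization contribution of one multiple cover.

## 1. Introduction

**Known results.** Toric mirror symmetry for small quantum cohomology in the semipositive case is due to Givental [G1]. Iritani [I2, Theorem 1.1 and §3.3] proved the big equivariant version, without compactness or positivity assumptions. I know two proofs of his theorem.

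* The original proof constructs shift operators from section counts in Seidel spaces and integrates the associated commuting vector fields. Its initial condition comes from [I1, Proposition 4.7], the most technical step of that paper.
* Coates, Corti, Iritani and Tseng [CCIT2] deduce the theorem from their mirror theorem [CCIT1]. They also treat stacks, pairings and convergence, which we do not consider. Their mirror theorem rests on Brown's description [Br] of Givental's cone by a recursion and by twisted theories at the fixed points.

In related work, Ciocan-Fontanine and Kim [CK] obtain big $I$-functions from quasimap graph spaces. The unfolding theorem of [HLYZZ] passes from a given small mirror theorem to a big one. Milanov [Mi] recasts Brown's recursion as a fixed-point problem.

**What is new.** The theorem is Iritani's; the proof is new. We construct the mirror map and the mirror isomorphism by one elementary induction (Proposition 3). The key observation is that the first obstruction, in degree $d$, is annihilated by the Stanley–Reisner monomials with $u_i$ replaced by $u_i+d_iz$. This replaces the flow construction of the first proof and the description of the cone in the second.

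The proof of the mirror theorem (Theorem A, §§3–6) uses only the quantum differential equation, the virtual dimension formula and virtual localization. The only localization contribution it evaluates is that of an isolated fixed point. It needs no graph spaces, Seidel spaces, quasimaps, Lagrangian cones or quantum Riemann–Roch.

The detailed form of Iritani's theorem also describes the mirror map and isomorphism in terms of shift operators. We deduce this description afterwards (Theorem B, §7).

Several ingredients are classical. The series in §3 is Givental's, and the map $L$ is essentially the one in [I2, §5] and [CCIT2]. The equation $L=M\Theta$ is a Birkhoff factorization, as in [CG, Gu]. Lemma 2 is the leading term of Givental's recursion [G1], and its computation goes back to Kontsevich [Ko]. We prove what we need of these.

## 2. Setting and statement

### Toric notation

Let $\Sigma$ be a smooth fan in $N\cong\mathbb Z^D$ with convex full-dimensional support and a strictly convex support function. Its toric variety $X$, with torus $T$, is smooth and semi-projective and has a fixed point. Let $b_1,\dots,b_m$ be the primitive ray generators and $u_i\in H^2_T(X)$ the divisor classes. We identify cones with subsets of $\{1,\dots,m\}$.

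Throughout, $k$ ranges over $N\cap|\Sigma|$. Let $\Psi(k)\in\mathbb Z_{\ge0}^m$ be the vector supported on a cone with $k=\sum_i\Psi_i(k)b_i$, and put $|k|=\sum_i\Psi_i(k)$. We use the following standard facts [CLS].

* We have $H_2(X,\mathbb Z)=\mathbb L:=\{d\in\mathbb Z^m:\sum d_ib_i=0\}$, with $u_i\cdot d=d_i$. The monoid $\mathrm{Eff}$ of lattice points in the cone of curves contains every $d\in\mathbb L$ for which $\{i:d_i<0\}$ is a cone.
* The ring $H:=H_T^*(X)$ is $\mathbb C[u_1,\dots,u_m]/(\prod_{i\in I}u_i: I\notin\Sigma)$. It has the $\mathbb C$-basis $\phi_k=\prod_i u_i^{\Psi_i(k)}$. For a basis $\lambda_1,\dots,\lambda_D$ of $N^*$, the equivariant parameters are $\lambda_a=\sum_i\lambda_a(b_i)u_i$.
* Fixed points $p$ correspond to cones $I_p$ with $D$ elements. A class $h\in H$ is determined by its restrictions $h(p)\in\mathbb C[\lambda]$. We have $u_i(p)=0$ for $i\notin I_p$. The $u_i(p)$ with $i\in I_p$ are the tangent weights at $p$, and form the basis dual to $(b_i)_{i\in I_p}$.
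* If $I_q=(I_p\setminus\{i\})\cup\{j\}$ with $j\notin I_p$, then $p$ and $q$ are joined by an invariant curve $C\cong\mathbb P^1$ with tangent weight $u_i(p)$ at $p$. Its class is supported on $I_p\cup\{j\}$, with $u_i\cdot C=u_j\cdot C=1$. Its normal bundle is the sum of the line bundles with classes $u_l$, $l\in I_p\cap I_q$.

### Formal series

Take variables $y_k$. Put $\eta_{b_i}=y_{b_i}-1$, and $\eta_k=y_k$ for all other $k$. For a vector space $V$, let $V[[Q,\eta]]$ be the space of all formal sums $\sum_\mu v_\mu\mu$ over monomials $\mu=Q^d\eta^a$ with $d\in\mathrm{Eff}$. Convergence is coefficientwise. This is the completion used in [I2], since series in $\log y_{b_i}$ are series in $y_{b_i}-1$.

A bar denotes the constant term, that is, the value at $Q=\eta=0$. Maps linear over $\mathbb C[[Q,\eta]]$ are understood to be continuous. Such a map is invertible if its constant term is.

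Let $\operatorname{ord}d$ be the degree of $d$ on the square of an ample line bundle, and put $\operatorname{ord}(Q^d\eta^a)=\operatorname{ord}d+\sum_k a_k$. Thus the $\eta_k$ are the only monomials of order one. Write $\partial_k=\partial/\partial y_k$, and let $\theta_i$ be the derivation in $Q$ with $\theta_iQ^d=d_iQ^d$.

### The A-model

Let $X_{0,1+n,d}$ be the moduli space of genus-zero stable maps of degree $d$ with markings $0,\dots,n$. Its evaluation maps are proper because $X$ is semi-projective. Put
$$\langle a_1,\dots,a_n\rangle_d=\mathrm{ev}_{0*}\Big(\frac{\prod_{s=1}^n\mathrm{ev}_s^*a_s}{z-\psi_0}\cap[X_{0,1+n,d}]^{\rm vir}\Big)\in H[[z^{-1}]].$$
Let $\tau\in H[[Q,\eta]]$ with $\bar\tau=0$. The big quantum product $\star_\tau$ is a $\mathbb C[\lambda]$-bilinear product on $H[[Q,\eta]]$ whose constant term is the cup product. The fundamental solution
$$M_\tau a=a+\sum_{(d,n)\ne(0,0)}\frac{Q^d}{n!}\langle a,\underbrace{\tau,\dots,\tau}_{n}\rangle_d \tag{1}$$
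is an automorphism of $\mathcal H:=H((z^{-1}))[[Q,\eta]]$ with constant term the identity. The quantum differential equation ([G2, §1], [Pa, Proposition 2]) and the divisor equation give
$$\begin{aligned} z\partial_k\circ M_\tau&=M_\tau\circ(z\partial_k+\partial_k\tau\,\star_\tau),\\ (z\theta_i+u_i)\circ M_\tau&=M_\tau\circ(z\theta_i+(u_i+\theta_i\tau)\star_\tau).\end{aligned}\tag{2}$$
The operators $z\partial_k+\partial_k\tau\,\star_\tau$ on $A:=H[z][[Q,\eta]]$ are $z$ times the quantum connection pulled back by $\tau$. Let $\mathrm{Gr}_0$ be the degree operator of $H[z]$, where $\deg u_i=\deg z=1$.

### The B-model

Let $\mathbb M=\mathrm{Eff}+\mathbb Z_{\ge0}^m$. Write $w^v$ for the monomial of $v\in\mathbb M$, with $w_i=w^{e_i}$ and $Q^d=w^d$. Every $v\in\mathbb M$ is uniquely $\Psi(k)+d$ with $d\in\mathrm{Eff}$. Indeed, $k$ must be $\sum v_ib_i$, and for $v\ge0$ the vector $v-\Psi(k)$ is nonnegative outside a cone. Hence
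$$B=B_0[[Q,\eta]],\qquad B_0=\bigoplus_k\mathbb C[z]\,w^{\Psi(k)},$$
is a ring. Extend $\theta_i$ to $B$ by $\theta_iw^v=v_iw^v$. The universal potential is
$$F=\sum_ky_kw^{\Psi(k)},\qquad F_\lambda=F-\sum_a\lambda_a\log x_a .$$
Here a splitting of $\mathbb Z^m\to N$ is used to write $w^{\Psi(k)}=Q^{\beta(k)}x^k$, so that $x_a\partial_{x_a}=\sum_i\lambda_a(b_i)\theta_i$.

Put $\omega=\bigwedge_a dx_a/x_a$. The Gauss–Manin system is the top cohomology of $zd+dF_\lambda\wedge$:
$$\mathrm{GM}(F_\lambda)=B[\lambda]\,\omega\Big/\sum_a\big(zx_a\partial_{x_a}+x_a\partial_{x_a}F-\lambda_a\big)B[\lambda]\,\omega .$$
The operators $\mathcal D_i=z\theta_i+\theta_i(F)$ commute. Therefore $f\mapsto f\omega$ identifies $B$ with $\mathrm{GM}(F_\lambda)$, and $\lambda_a$ acts on $B$ by $\sum_i\lambda_a(b_i)\mathcal D_i$. The Gauss–Manin connection and the grading are
$$z\nabla_k=z\partial_k+w^{\Psi(k)},\qquad \mathrm{Gr}=z\partial_z+\mathcal E,\qquad\text{where }\mathcal E=\sum_ky_k\partial_k .$$
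Likewise the Jacobi ring $J(F_\lambda)$ is $B/zB$, with $\lambda_a=x_a\partial_{x_a}F$.

### The theorem

**Theorem A** (Iritani). *There are a series $\tau\in H[[Q,\eta]]$ with $\bar\tau=0$ and a $\mathbb C[z][[Q,\eta]]$-linear isomorphism $\Theta:\mathrm{GM}(F_\lambda)\to A$ with the following properties.*

1. *$\Theta\circ z\nabla_k=(z\partial_k+\partial_k\tau\,\star_\tau)\circ\Theta$, and $\Theta$ commutes with the $\lambda_a$.*
2. *The assignment $w^{\Psi(k)}\mapsto\partial_k\tau$ defines an isomorphism $J(F_\lambda)\cong(H[[Q,\eta]],\star_\tau)$ of $\mathbb C[[Q,\eta]][\lambda]$-algebras.*
3. *The mirror map is invertible: writing $\tau=\sum_k t_k(y)\phi_k$, the substitution $t_k\mapsto t_k(y)$ is a topological isomorphism $\mathbb C[[Q,t]]\cong\mathbb C[[Q,\eta]]$.*
4. *$\Theta\circ\mathrm{Gr}=(\mathcal E+\mathrm{Gr}_0)\circ\Theta$, and $\mathcal E\tau$ is the Euler field $c_1^T(X)+\tau-\mathrm{Gr}_0\tau$.*

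Let $\mathbb S_k(\tau)$ be the shift operator, recalled in §7, and let $S_k(\tau)=\mathbb S_k(\tau)1|_{z=0}$ be the Seidel element. Call $y^\ell Q^d$ *balanced* if $d=\sum_k\ell_k\Psi(k)\in\mathrm{Eff}$. Here the exponents $\ell_{b_i}$ are arbitrary integers and the other $\ell_k$ are nonnegative.

**Theorem B** (Iritani). *The $\tau$ and $\Theta$ constructed below satisfy $\Theta\circ w^{\Psi(k)}=\mathbb S_k(\tau)\circ\Theta$. With $\Upsilon=\Theta(\omega)$, the pair $(\tau,\Upsilon)$ is the unique solution of*
$$\partial_k\tau=S_k(\tau),\qquad z\partial_k\Upsilon=\mathbb S_k(\tau)\Upsilon-S_k(\tau)\star_\tau\Upsilon \tag{3}$$
*in $H[[Q,\eta]]\times A$ for which $\tau-\sum_i u_i\log y_{b_i}$ and $\Upsilon-1$ are series in balanced monomials other than $1$. These properties determine $\Theta$.*

## 3. Solving the Gauss–Manin system

For $r\in\mathbb Z$ and $v\in\mathbb Z^m$ put
$$g_r(u)=\frac{\prod_{c\le0}(u+cz)}{\prod_{c\le r}(u+cz)},\qquad \gamma_v=\prod_{i=1}^mg_{v_i}(u_i)\in H((z^{-1})),$$
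where common factors are cancelled before substituting for $u$. For $v\in\mathbb M$ define
$$L_*(w^v)=\sum_{d\in\mathbb L}Q^d\gamma_{d-v}.$$
Reindexing gives $L_*(Q^dw^v)=Q^dL_*(w^v)$. If $v\ge0$, then $\gamma_{d-v}$ is divisible by $\prod_{d_i<0}u_i$, so only effective $d$ contribute. Thus $L_*$ extends linearly to a map $B_0[z^{-1}][[Q,\eta]]\to\mathcal H$. Put
$$G=F-\sum_iw_i=\sum_k\eta_kw^{\Psi(k)},\qquad L(f)=L_*(e^{G/z}f)\quad(f\in B).$$

**Lemma 1.** *We have $L\circ z\nabla_k=z\partial_k\circ L$ and $L\circ\mathcal D_i=(z\theta_i+u_i)\circ L$. The constant term $\bar L$ is an isomorphism of $B_0$ onto $H[z]$.*

*Proof.* The first identity holds because $L_*$ commutes with $\partial_k$. From $(u+rz)g_r(u)=g_{r-1}(u)$ we get
$$(u_i+d_iz)\gamma_{d-v}=\gamma_{d-v-e_i}+v_iz\,\gamma_{d-v}.$$
This says $(z\theta_i+u_i)\circ L_*=L_*\circ(z\theta_i+w_i)$. Since $(z\theta_i+w_i)\circ e^{G/z}=e^{G/z}\circ\mathcal D_i$, the second identity follows. Finally,
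$$\bar L(w^{\Psi(k)})=\gamma_{-\Psi(k)}=\prod_i\prod_{0\le c<\Psi_i(k)}(u_i-cz).$$
This is $\phi_k$ plus a $\mathbb C[z]$-combination of the $\phi_l$ with $|l|<|k|$, so $\bar L$ is unitriangular. ∎

## 4. One multiple cover

Virtual localization [GP] gives
$$\langle a_1,\dots,a_n\rangle_d(p)=\mathrm e(T_pX)\sum_Z\int_{[Z]^{\rm vir}}\frac{\prod_s\mathrm{ev}_s^*a_s}{(z-\psi_0)\,\mathrm e(N_Z^{\rm vir})},\tag{4}$$
where $Z$ runs over the fixed components with $\mathrm{ev}_0(Z)=p$. On $Z$, the class $\psi_0$ is a weight plus a nilpotent class. So the term of $Z$ is a rational function of $z$ over $K=\mathbb C(\lambda)$, whose only possible pole is that weight.

We also recall the cohomology of an equivariant line bundle of degree $s$ on $\mathbb P^1$. Suppose that at one fixed point its fibre has weight $u$ and the cotangent line has weight $\zeta$. Then $H^0$ has weights $u+c\zeta$ for $0\le c\le s$, and $H^1$ has weights $u+c\zeta$ for $s<c<0$. If $u$ and $\zeta$ are linearly independent, it follows that
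$$u\cdot \mathrm e(H^1)/\mathrm e(H^0)=g_s(u)|_{z=\zeta}.\tag{5}$$

**Lemma 2.** *Let $C$ be an invariant curve joining fixed points $p$ and $q$, with tangent weight $\alpha$ at $p$. Let $r\ge1$, $d=r[C]$ and $\zeta=-\alpha/r$. The following functions are regular at $z=\zeta$:*

*(a) $\langle a_1,\dots,a_n\rangle_{d'}(p)$, whenever $\operatorname{ord}d'<\operatorname{ord}d$;*

*(b) $\gamma_d(p)-\langle1\rangle_d(p)$.*

*Proof.* Consider a fixed stable map sending the marking $0$ to $p$. If this marking lies on a contracted component, then $\psi_0$ has weight $0$. Otherwise it lies on an $r'$-fold cover of an invariant curve with some tangent weight $\alpha'$ at $p$, and $\psi_0$ has weight $-\alpha'/r'$. The tangent weights at $p$ are linearly independent. So a pole at $\zeta$ requires the marking to lie on an $r$-fold cover of $C$. This proves (a).

In $X_{0,2,d}$ such a cover uses the whole degree, and there are too few markings for a contracted component. So only one fixed point can produce a pole at $\zeta$. It is the cover $\varphi:\mathbb P^1\to C$ totally ramified over $p$ and $q$, with the markings over these two points. It has $r$ automorphisms.

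The bundle $\varphi^*TC$ has no $H^1$, and its $H^0$ has weights $c\zeta$ for $|c|\le r$. The zero weight cancels against the infinitesimal automorphism of the two-pointed domain. The normal directions have no zero weights and are given by (5). Hence the contribution to $\langle 1\rangle_d(p)$ is
$$\frac1{z-\zeta}\cdot\frac{\alpha}{r\prod_{0<|c|\le r}c\zeta}\cdot\prod_{l\in I_p\cap I_q}g_{d_l}(u_l(p))\Big|_{z=\zeta}.$$
On the other hand,
$$\gamma_d(p)=g_r(\alpha)\,g_r(0)\prod_{l\in I_p\cap I_q}g_{d_l}(u_l(p)).$$
The last product is regular at $\zeta$. Since $\alpha=-r\zeta$, the factor $g_r(\alpha)g_r(0)$ has a simple pole there, with residue
$$\frac{1}{r\prod_{c=1}^{r-1}\big((c-r)\zeta\big)\prod_{c=1}^r(c\zeta)}=\frac{\alpha}{r\prod_{0<|c|\le r}c\zeta}.$$
So the two poles cancel. ∎

## 5. The induction

For $\tau\in H[[Q,\eta]]$ with $\bar\tau=0$, put $\Theta_\tau=M_\tau^{-1}L:B\to\mathcal H$. Its constant term is $\bar L$. By (2) and Lemma 1, for every such $\tau$,
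$$\Theta_\tau\circ z\nabla_k=(z\partial_k+\partial_k\tau\,\star_\tau)\circ\Theta_\tau,\tag{6}$$
$$\Theta_\tau\circ\mathcal D_i=(z\theta_i+(u_i+\theta_i\tau)\star_\tau)\circ\Theta_\tau.\tag{7}$$
It remains to choose $\tau$ so that no negative powers of $z$ occur.

**Proposition 3.** *There is a $\tau$ with $\Theta_\tau(B)\subset A$. It is the only $\tau$ with $\Theta_\tau(1)\in A$.*

*Proof.* Suppose $\delta\in H[[Q,\eta]]$ involves only monomials of order at least $n\ge1$. Since $\langle a,\delta\rangle_0=\delta a/z$, formula (1) gives
$$\Theta_{\tau+\delta}(f)\equiv\Theta_\tau(f)-\frac\delta z\,\bar L(\bar f)\quad\text{modulo order}>n.\tag{8}$$
Taking $f=1$ at the first order where two solutions differ proves uniqueness.

Call $\tau$ *$n$-good* if, for all $f\in B$, the coefficients of $\Theta_\tau(f)$ of order less than $n$ lie in $H[z]$. The series $0$ is $1$-good. Given an $n$-good $\tau$, we will make it $(n+1)$-good by adding terms of order $n$. The limit of this process is the required series.

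Write $\Theta=\Theta_\tau$ and fix a monomial $\mu=Q^d\eta^a$ of order $n$. Let $\pi\in H((z^{-1}))$ be the coefficient of $\mu$ in $\Theta(1)$.

**Step 1: the obstruction satisfies shifted Stanley–Reisner relations.** By linearity and $n$-goodness, the coefficient of $\mu$ in $\Theta(f)$, taken modulo $H[z]$, depends only on $\bar f$. By Lemma 1 it therefore equals $P(\bar L\bar f)$ for a unique $\mathbb C[z]$-linear map
$$P:H[z]\to H((z^{-1}))/H[z].$$

Apply (7) to $f$. The operator $(u_i+\theta_i\tau)\star_\tau$ does not involve $z$, and its constant term is $u_i$. So the right side has constant term $u_i\bar L\bar f$. By $n$-goodness, its coefficient of $\mu$ is $(u_i+d_iz)P(\bar L\bar f)$ modulo $H[z]$. Thus $P(u_ih)=(u_i+d_iz)P(h)$ for all $h\in H[z]$. Hence, for every polynomial $h$,
$$P\big(h(u,z)\big)=h(u+dz,z)\,\pi \mod H[z].\tag{9}$$
Take $h=\prod_{l\in I}u_l$ with $I\notin\Sigma$. This is zero in $H$, so at every fixed point $p$,
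$$\pi(p)\prod_{l\in I}\big(u_l(p)+d_lz\big)\in K[z]\qquad\text{for all }I\notin\Sigma.\tag{10}$$

**Step 2: $z\pi\in H[z]$.** Suppose first that some $a_k>0$. Apply (6) to $1$ and take the coefficient of $\mu/\eta_k$. By $n$-goodness, this gives $a_kz\pi\in H[z]$.

Now suppose $\mu=Q^d$, so $d\ne0$, and fix $p$. The $b_i$ with $i\in I_p$ are linearly independent, so $d_j\ne0$ for some $j\notin I_p$. Apply (10) to $I=I_p\cup\{j\}$, which is too large to be a cone. It shows that $\pi(p)$ is a rational function with at most a simple pole at $z=0$. It also shows that any other pole has the form $\zeta=-u_i(p)/d_i$, with $i\in I_p$ and $d_i\neq0$.

Assume that such a $\zeta$ is a pole. By (10), the set
$$\{l:u_l(p)+d_l\zeta\ne0\}=(I_p\setminus\{i\})\cup\{l\notin I_p:d_l\ne0\}$$
must be a cone. A cone has at most $D$ elements, so this set is $(I_p\setminus\{i\})\cup\{j\}=I_q$ for a fixed point $q$. In particular $d$ is supported on $I_p\cup\{j\}$. The elements of $\mathbb L$ supported there form a group of rank one. Hence $d=d_i[C]$, where $C$ joins $p$ to $q$. Also $d_i>0$, since $d$ is effective. We are now in the situation of Lemma 2.

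Take the coefficient of $Q^d$ in $L(1)=M_\tau\Theta(1)$. By (1) and $n$-goodness,
$$\gamma_d=\pi+\langle1\rangle_d+R,$$
where $R$ is a finite $\mathbb C[z]$-combination of brackets $\langle\cdots\rangle_{d'}$ with $\operatorname{ord}d'<\operatorname{ord}d$. By Lemma 2, $\pi(p)$ is regular at $\zeta$, a contradiction.

So $z\pi(p)$ is a polynomial in $z$ for every $p$. Therefore $z\pi\in H[z]$.

**Step 3: correcting $\tau$.** By Step 2, $\pi\equiv\delta_\mu/z$ modulo $H[z]$ for a unique $\delta_\mu\in H$. By (9), $P(h)=h\delta_\mu/z$ modulo $H[z]$ for all $h$. Put
$$\delta=\sum_{\operatorname{ord}\mu=n}\delta_\mu\,\mu.$$
By (8), $\tau+\delta$ is $(n+1)$-good. ∎

**Example.** For $X=\mathcal O_{\mathbb P^1}(-2)$ we have $u_1u_2=0$, and the zero section has class $d=(1,1,-2)$. Then
$$\pi=\gamma_d-\langle1\rangle_d=\frac{u_3(u_3-z)-u_3(u_1+u_2+u_3)}{z(z+u_1+u_2)}=-\frac{u_3}{z}.$$
This gives the familiar first correction $-u_3Q^d$ to the mirror map.

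## 6. Proof of Theorem A

Take $\tau$ from Proposition 3 and put $\Theta=\Theta_\tau:B\to A$. Its constant term $\bar L$ is an isomorphism, so $\Theta$ is an isomorphism.

**Part 1.** The first assertion is (6). For the second, multiply (7) by $\lambda_a(b_i)$ and sum over $i$. The derivation $\sum_i\lambda_a(b_i)\theta_i$ kills every $Q^d$, so the result is $\Theta\circ\lambda_a=\lambda_a\circ\Theta$.

**Part 2.** Let $\Theta_0:J(F_\lambda)\to H[[Q,\eta]]$ be the reduction of $\Theta$ modulo $z$. By (6),
$$\Theta_0(w^{\Psi(k)}f)=\partial_k\tau\star_\tau\Theta_0(f).\tag{11}$$
The element $\Theta_0(1)$ has constant term $1$, so it is a unit for $\star_\tau$. Put $\kappa(f)=\Theta_0(f)\star_\tau\Theta_0(1)^{-1}$. This is a $\mathbb C[[Q,\eta]][\lambda]$-linear bijection with $\kappa(1)=1$. By (11), $\kappa(w^{\Psi(k)})=\partial_k\tau$ and $\kappa(w^{\Psi(k)}f)=\kappa(w^{\Psi(k)})\star_\tau\kappa(f)$. So $\kappa$ is a ring isomorphism.

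**Part 3.** The constant term of (11) for $f=1$ gives $\overline{\partial_k\tau}=\phi_k$. Hence $t_k(y)=\eta_k+(\text{terms of order}\ge2)$. Each coefficient of $\tau$ lies in $H$, so each monomial occurs in only finitely many $t_k(y)$. The substitution is therefore well defined and continuous. After renaming $t_k$ as $\eta_k$, it has the form $1+U$, where $U$ is continuous and raises order. Its continuous inverse is $\sum_{s\ge0}(-U)^s$.

**Part 4.** Use the auxiliary grading
$$\deg z=\deg u_i=1,\qquad \deg w^v=\sum_iv_i,\qquad\deg\eta_k=1-|k|,$$
in which $\deg Q^d=c_1(X)\cdot d$. The map $L$ has degree $0$. If $\tau$ has degree $1$, then $M_\tau$ has degree $0$ by the virtual dimension formula, and so the correction $\delta$ in Step 3 has degree $1$. By induction, $\tau$ has degree $1$ and $\Theta$ has degree $0$.

To pass to $\mathrm{Gr}$, put $\rho_i=\sum_k\Psi_i(k)y_k\partial_k-\theta_i$. On $B$ we have $z\rho_i=\sum_k\Psi_i(k)y_k\,z\nabla_k-\mathcal D_i$. So (6) and (7) give
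$$\Theta\circ z\rho_i=\big(z\rho_i+(\rho_i\tau-u_i)\star_\tau\big)\circ\Theta .$$
Setting $z=0$ gives the first equation below, and the second then follows:
$$\rho_i\tau=u_i,\qquad\Theta\circ\rho_i=\rho_i\circ\Theta.\tag{12}$$
Note that $(1-|k|)\eta_k=(1-|k|)y_k$ for all $k$. Hence the auxiliary degree operator plus $\sum_i\rho_i$ equals $\mathrm{Gr}$ on $B$, and equals $\mathcal E+\mathrm{Gr}_0$ on $A$. So $\Theta$ intertwines these two operators, and $(\mathcal E+\mathrm{Gr}_0)\tau=\tau+\sum_i u_i$. ∎

At $\eta=0$, the identity $L(1)=M_\tau\Theta(1)$ says that Givental's series $\sum_d Q^d\gamma_d$ lies in $M_\tau\big(H[z][[Q]]\big)$. So the toric mirror theorem is a by-product of the proof.

## 7. Proof of Theorem B

We recall the definition of the shift operators from [I1]. Let
$$E_k=\big(X\times(\mathbb C^2\setminus0)\big)/\mathbb C^\times,\qquad s\cdot(x,v)=(s^kx,s^{-1}v).$$
This is an $X$-bundle over $\mathbb P^1$. It carries an action of $T\times\mathbb C^\times$, where the second factor scales $v_2$ and has equivariant parameter $z$. The fibre $X_0$ over $[1:0]$ has equivariant cohomology $H[z]$. That of the fibre $X_\infty$ over $[0:1]$ is identified with $H[z]$ by a map $\Phi_k$, which at fixed points is the substitution $\lambda\mapsto\lambda+kz$. Let $\hat\tau$ be the class on $E_k$ restricting to $\tau$ and $\Phi_k\tau$.

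A fixed point $p$ gives a section $\sigma_p$ of $E_k$. Its degree on the $i$th toric divisor is $-k^p_i$, where $k_i^p=u_i(p)\cdot k$. The minimal section class $\sigma_{\min}$ is that of $\sigma_p$ when the cone $I_p$ contains $k$. Thus $\sigma_p-\sigma_{\min}=\Psi(k)-k^p\in\mathrm{Eff}$ for every $p$. With $(\ ,\ )$ the equivariant Poincaré pairing, $\mathbb S_k(\tau)$ is defined by a sum of Gromov–Witten invariants over section classes $\hat d$:
$$\Phi_k\big(\mathbb S_k(\tau)a,b\big)=\sum_{\hat d,n}\frac{Q^{\hat d-\sigma_{\min}}}{n!}\big\langle\iota_{0*}a,\hat\tau,\dots,\hat\tau,\iota_{\infty*}\Phi_kb\big\rangle^{E_k}_{0,n+2,\hat d}.$$

**Localizing the definition.** On series with coefficients in $\bigoplus_pK(z)$, define
$$(\mathcal S_kf)(p)=Q^{\Psi(k)-k^p}\,\gamma_{-k^p}(p)\;f(p)\big|_{\lambda\mapsto\lambda-kz}.$$
Then
$$M_\tau\circ\mathbb S_k(\tau)=\mathcal S_k\circ M_\tau.\tag{13}$$
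This identity is from [BMO, MO, I1]. We include its proof for completeness.

A fixed stable map in a section class consists of a section $\sigma_p$ with fixed stable maps to $X_0$ and $X_\infty$ attached, either of which may be absent. The fibre $X_0$ has normal weight $z$. So $\iota_{0*}a$ restricts to $za$, and smoothing the node over $0$ contributes $1/(z-\psi)$. By (1) and (4), the sum over all attachments at $0$ is $z\,(M_\tau a)(p)$, the absent attachment giving the term $z\,a(p)$. In the same way the sum at $\infty$ is $-z\,\Phi_k\big((M_\tau^-b)(p)\big)$, where $M_\tau^-$ is the operator $M_\tau$ with $z$ replaced by $-z$.

The section itself, with its two special points, contributes $1/(z\cdot(-z))$ from its tangent bundle. By (5) applied at $\infty$, it contributes $\Phi_k\big(\gamma_{-k^p}(p)/\mathrm e(T_pX)\big)$ from its normal bundle. Multiplying these factors, summing over $p$ and applying $\Phi_k^{-1}$ gives
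$$(\mathbb S_k(\tau)a,b)=(\mathcal S_kM_\tau a,M_\tau^-b).$$
Now (13) follows from the standard unitarity relation $(M_\tau a,M_\tau^-b)=(a,b)$ of [G2, §1].

**The intertwining property.** The identity $g_r(u)g_s(u+rz)=g_{r+s}(u)$ gives
$$(\mathcal S_kL_*w^v)(p)=\sum_dQ^{d+\Psi(k)-k^p}\gamma_{d-v-k^p}(p)=(L_*w^{v+\Psi(k)})(p).$$
So $\mathcal S_k\circ L=L\circ w^{\Psi(k)}$. By (13), $\Theta\circ w^{\Psi(k)}=\mathbb S_k(\tau)\circ\Theta$. In particular, $\tau$ and $\Upsilon$ determine $\Theta$.

**The differential equations.** Reduce the intertwining property modulo $z$ and compare it with (11). This gives $S_k(\tau)=\partial_k\tau$. Then (6), applied to $1$, is the second equation in (3).

A series is killed by all the $\rho_i$ exactly when it is a series in balanced monomials. To see this, expand it in $Q$ and the $y_k$ with $k\notin\{b_1,\dots,b_m\}$. The equations then prescribe the eigenvalue of each $y_{b_i}\partial_{b_i}$ on each coefficient. So the normalization in Theorem B is equivalent to
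$$\bar\tau=0,\qquad\bar\Upsilon=1,\qquad\rho_i\tau=u_i,\qquad\rho_i\Upsilon=0.\tag{14}$$
These hold by (12).

**Uniqueness.** Let $(\tau',\Upsilon')$ satisfy (3) and (14), and put $f=M_{\tau'}\Upsilon'$. By (2) and (13),
$$z\partial_kf=\mathcal S_kf,\qquad z\rho_jf=u_jf.$$
At $\eta=0$ these give $z\theta_jf(p)=(\mathcal S_{b_j}f)(p)$ for $j\notin I_p$. The right side carries a factor $Q^{d'}$ with $d'\neq0$. Every $d\ne0$ has $d_j\ne0$ for some $j\notin I_p$, so this determines $f|_{\eta=0}$ recursively from $\bar f=1$. The equations $z\partial_kf=\mathcal S_kf$ then determine $f$.

Hence $f=M_\tau\Upsilon=L(1)$, and so $\Theta_{\tau'}(1)=\Upsilon'\in A$. By Proposition 3, $\tau'=\tau$, and then $\Upsilon'=\Upsilon$. ∎
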